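# The Palais-Smale condition for the Seiberg-Witten functional in all dimensions

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The solutions of the Seiberg-Witten equations [W] minimize an energy, the Seiberg-Witten functional. Jost, Peng and Wang [JPW] proved that on a closed 4-manifold this functional satisfies the Palais-Smale condition. That is, if the energy is bounded along a sequence and the differential tends to zero in $L^{-1,2}$, then a subsequence converges in $L^{1,2}$ modulo gauge. Related theorems were obtained by Doria [D] for manifolds with boundary, by Nagy [N] for surfaces, and by Ai, Jiang and Jost [AJJ] for a generalized functional with abelian structure group.

The functional makes sense in every dimension $n$, and Schabrun [Sc] showed that its heat flow exists for all time when $n\ge5$. The closest Palais-Smale theorem in arbitrary dimension that we know is due to Pigati and Stern [PS, Section 7]. It concerns the abelian Higgs energy, with the quartic potential replaced by one that grows like $|\phi|^m$, $m>n$.

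Here we decide the question for the unmodified functional in all dimensions. We measure the differential in $L^{-1,p}$, $2\le p<\infty$, and ask for convergence in $L^{1,p}$. Our main result is that **this Palais-Smale condition holds if and only if $n\le 2p$, and that no bound on the energy is then needed**. The theorem of [JPW] is the borderline case $n=4$, $p=2$, for sequences of bounded energy. In the whole range $n\le2p$ we also bound the distance to the critical set by powers of the norm of the differential.

For $n>2p$ we describe what is lost. Take for instance the original norm $p=2$ and $n\ge5$. Every sequence along which the differential tends to zero, even one of unbounded energy, subconverges to a smooth solution, and the spinor and its covariant derivative converge strongly. Only the curvature can lose energy, and every finite measure occurs as its defect measure, at every solution. Hence the Palais-Smale condition holds at the minimal level and fails at every higher one. Nevertheless the minimax principle is valid in all dimensions.

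Several of our tools are borrowed. The gauge fixing is that of [JPW], and Lemma 3.1 refines a test section argument of Taubes [T] and [JPW]. Our main estimate, Proposition 3.3, uses the sharp function of Fefferman and Stein [FS] and compares the radius of a ball with the length scale of the curvature. The latter idea is familiar from the work of Shen [Sh] and Ben Ali [B], who assume reverse Hölder conditions that are not available here. Lemma 4.1 uses a device of Hedberg [H]. The local part of Theorem 6.1 follows the method of Simon [Si]; local gradient inequalities in $L^{1,p}$, including $p=n/2$, are due to Feehan and Maridakis [FM].

## 1. The Seiberg-Witten functional

Let $X$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. Fix a Hermitian vector bundle $W$ with a smooth unitary connection $\nabla$, a smooth closed real 2-form $F_0$ and a smooth real function $s$.

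In Seiberg-Witten theory, $W$ is the spinor bundle of a $Spin^c$-structure ($W^+$ if $n=4$), $\nabla$ and $F_0$ come from a reference connection $A_0$ on the determinant line bundle, and $s$ is the scalar curvature. We do not use this special form of the data, so the abelian Higgs energy is covered as well.

We write $A=A_0+a$ with a real 1-form $a$ and put
$$\nabla_A=\nabla+ia,\qquad F_A=F_0+da .$$
All inner products $\langle\cdot,\cdot\rangle$ are real.

**Definition 1.1.** The Seiberg-Witten functional is
$$SW(A,\phi)=\int_X |\nabla_A\phi|^2+\frac12|F_A|^2+\frac s4|\phi|^2+\frac18|\phi|^4 .$$

For $n=4$ this differs from [JPW, (1.5)] by a topological constant. Other normalizations only change the positive coefficients, whose values play no role. Set
$$J=\langle\nabla_A\phi,i\phi\rangle,\qquad V=\tfrac14(s+|\phi|^2).$$
The first variation is
$$dSW(A,\phi)(b,\psi)=\int_X\langle F_A,db\rangle+2\langle J,b\rangle+2\langle\nabla_A\phi,\nabla_A\psi\rangle+2V\langle\phi,\psi\rangle, \tag{1.1}$$
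and the Euler-Lagrange equations are
$$d^*F_A+2J=0,\qquad \nabla_A^*\nabla_A\phi+V\phi=0. \tag{1.2}$$
A *solution* always means a solution of (1.2).

## 2. The set-up

Throughout, $2\le p<\infty$ and $p'=p/(p-1)$. The norms of $L^q$, $L^{1,q}$ and $L^{-1,q}=(L^{1,q'})^*$ are written $\|\cdot\|_q$, $\|\cdot\|_{1,q}$ and $\|\cdot\|_{-1,q}$. We put $\Delta=d^*d+dd^*$. Constants $c$ depend only on the fixed data and the exponents.

The configuration space is
$$\mathcal C^p=\{(A,\phi): a\in L^{1,p},\ \phi\in L^{2p},\ \nabla_A\phi\in L^p\}.$$
Convergence in $\mathcal C^p$ means convergence of $a$, $\phi$ and $\nabla_A\phi$ in these three spaces. Thus $\mathcal C^2$ is the natural space of finite energy. If $n\le2p$, then $L^{1,p}\subset L^{2p}$, and $\mathcal C^p$ is $L^{1,p}\times L^{1,p}$ with its usual topology.

The gauge group consists of the maps $g=g_0e^{i\zeta}$ with $g_0\in C^\infty(X,S^1)$ and $\zeta\in L^{2,p}(X,\mathbb R)$. It acts by $g(a,\phi)=(a-ig^{-1}dg,\,g^{-1}\phi)$.

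**Lemma 2.1.** *If $a\in L^2$, smooth sections are dense in $H_A=\{\psi\in L^4:\nabla_A\psi\in L^2\}$.*

*Proof.* Any $\psi\in H_A$ lies in $L^{1,4/3}$. By the chain rule, $\psi_N=\min\{1,N/|\psi|\}\psi$ satisfies $|\nabla_A\psi_N|\le|\nabla_A\psi|$, and $\nabla_A\psi_N=\nabla_A\psi$ a.e. on $\{|\psi|\le N\}$. So $\psi_N\to\psi$ in $H_A$. A bounded element of $H_A$ lies in $L^{1,2}$. Its mollifications converge in $L^{1,2}$ and boundedly a.e., hence in $H_A$. ∎

We measure the differential by its covariant $L^{-1,p}$ norm
$$\varepsilon_p(A,\phi)=\sup\big\{dSW(A,\phi)(b,\psi):\ \|b\|_{1,p'}+\|\nabla_A\psi\|_{p'}+\|\psi\|_{p'}\le1\big\}\in[0,\infty], \tag{2.1}$$
where $(b,\psi)$ is smooth. By Lemma 2.1 we may allow all $\psi\in H_A$, so $\varepsilon_p$ is gauge invariant. If $\varepsilon_p<\infty$, then
$$\|d^*F_A+2J\|_{-1,p}\le\varepsilon_p, \tag{2.2}$$
and the Hahn-Banach theorem gives $f,f_0$ with $\|f\|_p,\|f_0\|_p\le\varepsilon_p$ and
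$$\nabla_A^*\nabla_A\phi+V\phi=\nabla_A^*f+f_0 . \tag{2.3}$$
This equation may be tested with any element of $H_A$.

**Definition 2.2.** $SW$ satisfies $(PS)_p$ if every sequence in $\mathcal C^p$ with bounded energy and $\varepsilon_p\to0$ has a subsequence that converges in $\mathcal C^p$ after gauge transformations.

**Remark 2.3.** If $n\le2p$, then $\|a\psi\|_{p'}\le c\|a\|_{2p}\big\||\psi|\big\|_{1,p'}$. By Kato's inequality, $\varepsilon_p$ is therefore equivalent to the ordinary $L^{-1,p}$ norm of $dSW$ as long as $a$ stays bounded in $L^{1,p}$. In [JPW] the hypothesis on the differential is used in such a gauge. So $(PS)_2$ for $n=4$ is their Main Theorem.

We fix the gauge as in [JPW, Lemma 2.5]. Solving $\Delta\zeta=-d^*a$ makes $a$ coclosed. Harmonic maps $X\to S^1$ then translate the harmonic part $Ha$ by a full lattice. So every configuration is gauge equivalent to a *normalized* one, for which $d^*a=0$ and $Ha$ lies in a fixed compact set.

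We shall use the elliptic estimate
$$\|b\|_{1,q}\le c\big(\|d^*db\|_{-1,q}+\|Hb\|_2\big)\qquad(d^*b=0,\ 1<q<\infty). \tag{2.4}$$
Finally, put $\nu=\max\{n,2p\}$. If $1/t=1/p+1/\nu$, then $t>1$ and $L^t\subset L^{-1,p}$. Hence
$$\|\langle\xi,i\phi\rangle\|_{-1,p}\le c\|\xi\|_p\|\phi\|_\nu . \tag{2.5}$$

## 3. Regularity and a priori estimates

Let $R=1+(2\max|s|)^{1/2}$, so that $V\ge|\phi|^2/8$ wherever $|\phi|\ge R$.

**Lemma 3.1.** *If $(A,\phi)\in\mathcal C^p$, then $\|(|\phi|-R)_+\|_{2p}^2\le c\,\varepsilon_p(A,\phi)$.*

*Proof.* For $N>R$ let $h(t)=(\min\{t,N\}-R)_+^{2p-3}$. Put $\rho=|\phi|$, $v=(\min\{\rho,N\}-R)_+$ and, on $\Omega=\{\rho>R\}$, $\omega=\phi/\rho$. We test (2.3) with $\psi=h(\rho)\omega\in H_A$. Since $\langle\omega,\nabla_A\omega\rangle=0$, we have on $\Omega$
$$\langle\nabla_A\phi,\nabla_A\psi\rangle=h'|d\rho|^2+h\rho|\nabla_A\omega|^2,$$
$$|\langle f,\nabla_A\psi\rangle|\le h'|d\rho|^2+h\rho|\nabla_A\omega|^2+\tfrac14(h'+h/\rho)|f|^2 .$$
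Also $h'+h/\rho\le(2p-2)v^{2p-4}$. Therefore
$$\int_\Omega\rho^3v^{2p-3}\le c\int_\Omega|f|^2v^{2p-4}+|f_0|v^{2p-3}.$$
On $\Omega$ we have $\rho\ge\max\{1,v\}$, so both $v^{2p}$ and $v^{(2p-3)p'}$ are at most $\rho^3v^{2p-3}$. Young's inequality gives $\int v^{2p}\le c\int(|f|^p+|f_0|^p)$. Let $N\to\infty$. ∎

The next statement is in [JPW] for $n=4$; see [PS] for the abelian Higgs energy. We include a short proof.

**Lemma 3.2.** *A weak solution $(A,\phi)\in\mathcal C^2$ with $d^*a=0$ is smooth.*

*Proof.* By Lemma 3.1, $|\phi|\le R$. Hence $\nabla\phi\in L^2$, and (1.2) gives
$$|\Delta a|\le c(1+|a|+|\nabla\phi|),\qquad|\nabla^*\nabla\phi|\le c(1+|a||\nabla\phi|+|a|^2).$$
Suppose $a,\nabla\phi\in L^q$ with $q\ge2$. Then $a\in L^{2,q}\subset L^{nq/(n-1)}$, so $\phi\in L^{2,t}$ with $t=nq/(2n-1)>1$. By the Gagliardo-Nirenberg inequality, $L^{2,t}\cap L^\infty\subset L^{1,2t}$. Thus $a,\nabla\phi\in L^{2nq/(2n-1)}$. Iterating, we get $a,\phi\in L^{2,q}$ for all finite $q$, and Schauder theory applies. ∎

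The following linear estimate holds in every dimension. The essential point is that the curvature enters only with the power $1/2$.

**Proposition 3.3.** *Let $a\in L^{1,p}$, let $V$ be any real function in $L^p$, and let $f,f_0\in L^p$. Suppose that $\psi\in L^{2p}$, $\nabla_A\psi\in L^p$ and $\nabla_A^*\nabla_A\psi+V\psi=\nabla_A^*f+f_0$. Then*
$$\|\nabla_A\psi\|_p\le c\Big(\|f\|_p+\|f_0\|_p+\big(1+\|da\|_p+\|V\|_p\big)^{1/2}\|\psi\|_{2p}\Big). \tag{3.1}$$

*Proof.* Put $u=|\nabla_A\psi|$ and $m=1+|da|+|V|$. Testing with $\psi$ proves (3.1) for $p=2$. For every $p$, it also bounds $\|u\|_1$ by the right side of (3.1). Now let $p>2$.

*Step 1 (reduction to a pointwise estimate).* Write $[w]_{t,B}=(|B|^{-1}\int_B|w|^t)^{1/t}$ and
$$M_tw(x)=\sup_{\rho>0}\,[w]_{t,B_\rho(x)},\qquad u^\#(x)=\sup_{\rho>0}\inf_{\lambda\in\mathbb R}\,[u-\lambda]_{1,B_\rho(x)} .$$
Set $h=M_2f+M_2f_0+(M_2m)^{1/2}M_4\psi$. We claim that for $0<\theta<1/2$,
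$$u^\#\le c\,\theta M_2u+c_\theta h, \tag{3.2}$$
where $c$ does not depend on $\theta$.

The Fefferman-Stein inequality [FS], in its local form applied in finitely many charts, says that $\|u\|_p\le c(\|u^\#\|_p+\|u\|_1)$. Since $p>2$, the maximal theorem gives $\|M_2u\|_p\le c\|u\|_p$ and, with Hölder's inequality, bounds $\|h\|_p$ by the right side of (3.1). So (3.2) with small $\theta$ implies (3.1).

To prove (3.2), fix $x$ and $\rho$. All balls below are centred at $x$, and all maximal functions are evaluated at $x$. Put
$$r=\rho/\theta,\qquad\kappa=M_2m\ge1,\qquad\delta=\min\{r_0^2,\theta^{n+1}\},$$
where $r_0\le1$ is a small radius depending only on the fixed data.

*Step 2 (large balls).* Suppose $r^2\kappa\ge\delta$. Test with $\chi^2\psi$, where $\chi=1$ on $B_\rho$, $\chi=0$ outside $B_{2\rho}$ and $|d\chi|\le1/\rho$. This gives
$$[u]_{2,B_\rho}^2\le c\big((\rho^{-2}+\kappa)(M_4\psi)^2+(M_2f)^2+(M_2f_0)^2\big).$$
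Since $\rho^{-2}\le\theta^{-2}\delta^{-1}\kappa$, we obtain $[u]_{1,B_\rho}\le c_\theta h$.

*Step 3 (small balls).* Suppose $r^2\kappa<\delta$. Then $r<r_0$ and $r\kappa\le\kappa^{1/2}$. Averages are now taken over $B=B_r$ unless indicated.

By the Poincaré lemma with $L^2$ bounds [IL], we can write $a=b+d\zeta$ on $B$ with $\zeta\in L^{1,2}(B)$ and $[b]_2\le cr[da]_2\le cr\kappa$. Multiplying $\psi,f,f_0$ by $e^{i\zeta}$ replaces $a$ by $b$ on $B$ and changes none of $u,|\psi|,|f|,|f_0|$. With $\xi=\nabla\psi+ib\psi$, the equation becomes
$$\nabla^*\nabla\psi=\nabla^*G+G_0,\qquad G=f-ib\psi,\qquad G_0=ib\cdot(\xi-f)-V\psi+f_0 .$$
By Hölder's inequality,
$$[b\psi]_{4/3}+[G]_{4/3}+r[G_0]_1\le c(\delta M_2u+h). \tag{3.3}$$

Let $t=(n+2)/(n+1)\le4/3$. On the unit ball, $L^1\subset L^{-1,t}$, and the Euclidean Laplacian is an isomorphism $L^{1,t}_0\to L^{-1,t}$. In rescaled normal coordinates and a radial frame, $\nabla^*\nabla$ is a small perturbation of it when $r_0$ is small. So there is $w\in L_0^{1,t}(B)$ with $\nabla^*\nabla w=\nabla^*G+G_0$ and
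$$[\nabla w]_1+r^{-1}[w]_1\le c\big([G]_{4/3}+r[G_0]_1\big)\le c(\delta M_2u+h). \tag{3.4}$$

The section $v=\psi-w$ satisfies $\nabla^*\nabla v=0$. Commuting derivatives shows that $U=(v,\nabla v)$ satisfies $\nabla^*\nabla U=\mathcal RU$, where $\mathcal R$ is a fixed smooth endomorphism made of curvature terms. Interior estimates, (3.3), (3.4) and $[\psi]_1\le h$ give
$$r\sup_{B_{r/2}}|\nabla^2v|\le c[U]_1\le c(M_2u+h).$$
So the oscillation of $|\nabla v|$ on $B_{\theta r}$ is at most $c\theta(M_2u+h)$. Since $\big|u-|\nabla v|\big|\le|\nabla w|+|b\psi|$, we conclude that
$$\inf_\lambda\,[u-\lambda]_{1,B_{\theta r}}\le c\theta(M_2u+h)+c\theta^{-n}(\delta M_2u+h).$$
As $\delta\le\theta^{n+1}$, this proves (3.2). ∎

**Corollary 3.4.** *Let $(A,\phi)\in\mathcal C^p$ be normalized, with $\varepsilon=\varepsilon_p(A,\phi)<\infty$. Then*
$$\|\phi\|_{2p}^2\le c(1+\varepsilon),\qquad\|a\|_{1,p}\le c(1+\varepsilon)(1+\|\phi\|_\nu^2).$$
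*If $n\le2p$, then $\|a\|_{1,p}+\|\phi\|_{1,p}\le c(1+\varepsilon)^{5/2}$.*

*Proof.* Lemma 3.1 gives the first estimate, and with it $\|V\|_p\le c(1+\varepsilon)$. Let $N=1+\varepsilon+\|a\|_{1,p}$. Proposition 3.3 gives $\|\nabla_A\phi\|_p\le cN^{1/2}(1+\varepsilon)^{1/2}$. By (2.2), (2.4) and (2.5),
$$N\le c(1+\varepsilon)+cN^{1/2}(1+\varepsilon)^{1/2}\|\phi\|_\nu ,$$
which implies the second estimate.

If $n\le 2p$, then $\nu=2p$ and $N\le c(1+\varepsilon)^2$. The last estimate follows from $\|\nabla\phi\|_p\le\|\nabla_A\phi\|_p+\|a\|_{2p}\|\phi\|_{2p}$. ∎

## 4. The compactness theorem

**Main Theorem.** *Let $n\ge2$ and $2\le p<\infty$. The Seiberg-Witten functional satisfies $(PS)_p$ if and only if $n\le2p$.*

*More precisely, for any $n$ and $p$, let $(A_k,\phi_k)\in\mathcal C^p$ satisfy $\varepsilon_p(A_k,\phi_k)\to0$. No bound on the energy is assumed. Normalize the sequence by gauge transformations. Then there are a subsequence and a smooth solution $(A,\phi)$ with the following properties.*

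*(a) $a_k\to a$ in $L^{1,4/3}$, $\phi_k\to\phi$ in $L^{2p}$, and $\nabla_{A_k}\phi_k\to\nabla_A\phi$ in $L^2$.*

*(b) If $\|F_{A_k}\|_p$ is bounded, then $\nabla_{A_k}\phi_k\to\nabla_A\phi$ in $L^p$, and $a_k\to a$ weakly in $L^{1,p}$ and strongly in $L^{1,q}$ for all $q<p$.*

*(c) If $n\le2p$, or more generally if $\|\phi_k\|_n$ is bounded, then $(A_k,\phi_k)\to(A,\phi)$ in $\mathcal C^p$. In particular $SW(A_k,\phi_k)\to SW(A,\phi)$.*

The failure of $(PS)_p$ for $n>2p$ is proved in Section 5.

Without an energy bound we do not control $a_k$ in $L^2$ in high dimensions. A fixed smooth test section then need not stay bounded in the norms of (2.1). The next lemma repairs this.

**Lemma 4.1.** *Let $b_k\in L^{1,2}$ be 1-forms with $\|b_k\|_{1,4/3}\to0$. Then there are functions $\sigma_k\in L^{1,2}$ with $0\le\sigma_k\le1$ and*
$$\|1-\sigma_k\|_4+\|d\sigma_k\|_2+\|\sigma_kb_k\|_2\to0 .$$

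*Proof.* If $n\le4$, then $L^{1,4/3}\subset L^2$ and we take $\sigma_k=1$. Let $n\ge5$ and drop the index. Put
$$h=|\nabla b|+|b|,\qquad w=(1+\Delta)^{-1}h\ge0,\qquad\sigma=(1-w)_+ .$$
Testing the equation for $w$ with $1$ and with $\min\{w,1\}$ gives $\|1-\sigma\|_4^4\le\|h\|_1$ and $\|d\sigma\|_2^2\le\|h\|_1$.

The Green function of $1+\Delta$ is at least $c^{-1}d(x,y)^{2-n}$. Splitting the following integral at distance $r$, as in [H], we get for a.e. $x$ and all $r>0$
$$|b(x)|\le c\int_Xd(x,y)^{1-n}h(y)\,dy\le c\big(rM_1h(x)+r^{-1}w(x)\big).$$
Hence $|b|^2\le c\,wM_1h$. Since $\sigma=0$ where $w\ge1$, we obtain $\|\sigma b\|_2^2\le c\|M_1h\|_1\le c\|h\|_{4/3}$. ∎

**Proof of (a), (b) and (c).** Let $J_k,V_k,f_k,f_{0,k}$ be the quantities in (2.2) and (2.3) that belong to $(A_k,\phi_k)$. We pass to subsequences without comment.

*Step 1. There is a limit $(A,\phi)\in\mathcal C^2$ solving the first equation of (1.2).*

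By Lemma 3.1, $\phi_k$ is bounded in $L^{2p}$. Testing (2.3) with $\phi_k$ gives
$$\|\nabla_{A_k}\phi_k\|_2^2+\int V_k|\phi_k|^2=\int\langle f_k,\nabla_{A_k}\phi_k\rangle+\langle f_{0,k},\phi_k\rangle . \tag{4.1}$$
So $\nabla_{A_k}\phi_k$ is bounded in $L^2$, and $J_k$ is bounded in $L^{4/3}$. This space embeds compactly in $L^{-1,4/3}$. By (2.2) and (2.4), $a_k$ converges in $L^{1,4/3}$ to a coclosed form $a$.

Now $a_k\phi_k$ is bounded in $L^1$, so $\phi_k$ is bounded in $L^{1,1}$ and converges a.e. to some $\phi$. By Lemma 3.1, $(|\phi_k|-R)_+\to0$ in $L^{2p}$. Hence $|\phi|\le R$, and $\phi_k\to\phi$ in $L^{2p}$ by Vitali's theorem.

It follows that $a_k\phi_k\to a\phi$ in $L^1$, that $\nabla_{A_k}\phi_k\rightharpoonup\nabla_A\phi$ in $L^2$, and that $J_k\rightharpoonup J$ in $L^{4/3}$. Thus $d^*F_A+2J=0$. Since $J\in L^2$ and $d^*a=0$, we get $a\in L^{2,2}$.

*Step 2. The limit is a smooth solution.*

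Apply Lemma 4.1 to $b_k=a_k-a$. For smooth $\psi$ we have $\sigma_k\psi\to\psi$ in $L^4$ and
$$\nabla_{A_k}(\sigma_k\psi)=\sigma_k\nabla_A\psi+(d\sigma_k+i\sigma_kb_k)\psi\to\nabla_A\psi\quad\text{in }L^2 .$$
Also $V_k\phi_k\to V\phi$ in $L^{4/3}$. Testing (2.3) with $\sigma_k\psi$ and letting $k\to\infty$ gives the second equation of (1.2). By Lemma 3.2, $(A,\phi)$ is smooth.

*Step 3. Proof of (a).*

By (4.1) and Step 2,
$$\|\nabla_{A_k}\phi_k\|_2^2\to-\int V|\phi|^2=\|\nabla_A\phi\|_2^2 .$$
So the weak convergence of $\nabla_{A_k}\phi_k$ is strong.

*Step 4. Proof of (b).*

By (2.4), $a_k$ is bounded in $L^{1,p}$. Hence $b_k\to0$ weakly in $L^{1,p}$, strongly in $L^p$, and by interpolation strongly in $L^{1,q}$ for $q<p$. The difference $\psi_k=\phi_k-\phi$ satisfies
$$(\nabla_{A_k}^*\nabla_{A_k}+V_k)\psi_k=\nabla_{A_k}^*\big(f_k-ib_k\phi\big)+\big(f_{0,k}+ib_k\cdot\nabla_A\phi+(V-V_k)\phi\big).$$
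Since $(A,\phi)$ is smooth and $V_k\to V$ in $L^p$, both expressions in large parentheses tend to zero in $L^p$. Moreover $\psi_k\to0$ in $L^{2p}$. Proposition 3.3 gives $\nabla_{A_k}\psi_k\to0$ in $L^p$. Therefore
$$\nabla_{A_k}\phi_k-\nabla_A\phi=\nabla_{A_k}\psi_k+ib_k\phi\to0\quad\text{in }L^p .$$

*Step 5. Proof of (c).*

Under either hypothesis, $\|\phi_k\|_\nu$ is bounded. By Corollary 3.4, $a_k$ is bounded in $L^{1,p}$, so (b) applies. By (2.5),
$$J_k-J=\langle\nabla_{A_k}\phi_k-\nabla_A\phi,i\phi_k\rangle+\langle\nabla_A\phi,i\psi_k\rangle\to0\quad\text{in }L^{-1,p}.$$
Then (2.2) gives $d^*db_k\to0$ in $L^{-1,p}$, and (2.4) gives $b_k\to0$ in $L^{1,p}$. ∎

## 5. Loss of compactness

In the situation of (b), the measures $|F_{A_k}-F_A|^p\,dvol$ subconverge weakly to a finite measure $\mu$. By (2.4), that subsequence converges in $\mathcal C^p$ exactly when $\mu=0$. For $n>2p$ there is no restriction on $\mu$ or on the limit.

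**Theorem 5.1.** *Let $n>2p$. Let $(A,\phi)$ be a smooth solution and $\mu$ a finite nonnegative Borel measure on $X$. Then there are smooth configurations $(A_k,\phi_k)$ of bounded energy such that*

*(i) $\varepsilon_p(A_k,\phi_k)\to0$;*

*(ii) $a_k\rightharpoonup a$ in $L^{1,p}$, $\nabla_{A_k}\phi_k\to\nabla_A\phi$ in $L^p$, and $\phi_k\to\phi$ in $L^q$ for every $q<n$;*

*(iii) $|F_{A_k}-F_A|^p\,dvol\rightharpoonup\mu$.*

Smooth solutions exist: take $\phi=0$ and $F_A$ harmonic. The curvature is gauge invariant, so for $\mu\ne0$ no subsequence converges in $\mathcal C^p$ in any gauge. Thus Theorem 5.1 completes the proof of the Main Theorem. It also shows that the range $q<p$ in (b) and the exponent $n$ in (c) are optimal.

The construction rests on the fact that a large section can carry a prescribed current at a small cost. Let $B$ be the unit ball of $\mathbb R^n$.

**Lemma 5.2.** *Let $\alpha$ and $j$ be smooth compactly supported 1-forms on $B$, and let $\delta>0$. There are $\rho,\vartheta\in C_c^\infty(B,\mathbb R)$ such that $\xi=\rho(\alpha+d\vartheta)$ satisfies*
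$$|\xi|\le\delta,\qquad\Big|\int_B\langle\rho\xi-j,\beta\rangle\Big|\le\delta\|\beta\|_{L^{1,p'}(B)}\quad\text{for all }\beta\in L^{1,p'}(B).$$

*Proof.* Choose a real $\chi\in C_c^\infty((0,1)^n)$ with $\int\chi^2=1$ and extend it periodically. Let $K\ge1$ and let $\ell$ be small. Consider the cubes $Q$ of the grid $\ell\mathbb Z^n$ that meet the support of $\alpha$ or $j$, with centres $z_Q$.

On each such cube put $\rho(z)=K\chi(z/\ell)$. Choose $\vartheta$ compactly supported in the interior of $Q$ and linear near $Q\cap\operatorname{supp}\rho$, with
$$d\vartheta=-\alpha(z_Q)+K^{-2}j(z_Q)$$
there. Outside these cubes put $\rho=\vartheta=0$.

On the support of $\rho$ we have $\alpha+d\vartheta=K^{-2}j+O(\ell)$. So, with constants depending only on $\alpha,j,\chi$,
$$\xi=O(K^{-1}+K\ell),\qquad\rho\xi=\chi(z/\ell)^2j+O(K^2\ell).$$
Fix $K$ large and let $\ell\to0$. Then $\rho\xi\rightharpoonup j$ in $L^p(B)$. By Rellich's theorem the convergence is strong in the dual of $L^{1,p'}(B)$. ∎

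**Proof of Theorem 5.1.**

*Step 1. Concentration at one point.*

Let $x_0\in X$ and $\tau,\delta>0$. Choose $\alpha$, a multiple of one fixed non-closed smooth 1-form with compact support in $B$, such that $\int_B|d\alpha|^p=\tau$. Apply Lemma 5.2 with $j=-\frac12d^*d\alpha$, computed in the Euclidean metric.

Take normal coordinates $y$ at $x_0$ and a smooth local unit section $e_1$ of $W$. For a form $\beta=\sum\beta_i\,dz^i$ on $B$, write $\beta(y/r)=\sum\beta_i(y/r)\,dy^i$. Let $\eta_r$ be a smooth cut-off with $\eta_r=0$ on $B_r(x_0)$, $\eta_r=1$ outside $B_{2r}(x_0)$ and $|d\eta_r|\le c/r$. Define
$$\alpha_r=r^{1-n/p}\alpha(y/r),\qquad\omega_r=\exp\big(ir^{2-n/p}\vartheta(y/r)\big)e_1,$$
$$A_r=A+\alpha_r,\qquad\phi_r=\eta_r\phi+r^{-1}\rho(y/r)\,\omega_r .$$

In what follows the $O$-terms may depend on $\alpha$ and $\delta$, but $c$ does not. Outside $B_{2r}$ nothing has changed. On $B_{2r}$, direct differentiation gives
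$$\begin{aligned}\nabla_{A_r}\phi_r&=ir^{-n/p}\xi(y/r)\,\omega_r+O(r^{-2}),&V_r\phi_r&=O(r^{-3}),\\ J_r&=r^{-1-n/p}(\rho\xi)(y/r)+O(r^{-3}),&\quad d^*d\alpha_r&=-2r^{-1-n/p}j(y/r)+O(r^{-n/p}).\end{aligned} \tag{5.1}$$
In particular,
$$\|\nabla_{A_r}\phi_r-\nabla_A\phi\|_p\le c\delta+O(r^{n/p-2}). \tag{5.2}$$
As $r\to0$, we also have $\|\phi_r-\phi\|_q=O(r^{n/q-1})$ and
$$\|\alpha_r\|_p\to0,\qquad\limsup\|\nabla\alpha_r\|_p^p\le c\tau,\qquad|d\alpha_r|^p\,dvol\rightharpoonup\tau\delta_{x_0}. \tag{5.3}$$

*Step 2. The differential is small.*

Let $(b,\psi)$ be admissible in (2.1) for $A_r$. The inequalities of Kato, Sobolev and Hölder give
$$\big\||b|+|\psi|\big\|_{L^{p'}(B_{2r})}\le cr,\qquad\int_{B_{2r}}|b|+|\psi|\le cr^{1+n/p}. \tag{5.4}$$
Subtract $dSW(A,\phi)(b,\psi)=0$ from (1.1) and insert (5.1). This yields
$$\begin{aligned}dSW(A_r,\phi_r)(b,\psi)={}&2\int\langle\nabla_{A_r}\phi_r-\nabla_A\phi,\nabla_{A_r}\psi\rangle+2r^{-1-n/p}\int_{B_r}\langle(\rho\xi-j)(y/r),b\rangle\,dy\\&+\int_{B_{2r}}O(r^{-3}+r^{-n/p})\,(|b|+|\psi|).\end{aligned}$$
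The second integral is Euclidean. The error this causes, and the term $2\langle\nabla_A\phi,i\alpha_r\psi\rangle$, are included in the third.

The first term is bounded by (5.2). For the second, put $\beta=\sum b_i(rz)\,dz^i$. By (5.4), $\|\beta\|_{L^{1,p'}(B)}\le cr^{1-n/p'}$, so Lemma 5.2 bounds this term by $c\delta$. By (5.4) again, the third term is $O(r^{n/p-2}+r)$. Since $n>2p$, we obtain
$$\limsup_{r\to0}\varepsilon_p(A_r,\phi_r)\le c\delta .$$

*Step 3. General measures.*

Choose finite sums of point masses $\mu_k\rightharpoonup\mu$ with $\mu_k(X)=\mu(X)$. Perform the construction in disjoint balls about the atoms of $\mu_k$, taking first $\delta$ and then $r$ small. We obtain $(A_k,\phi_k)$ for which
$$\varepsilon_p(A_k,\phi_k),\quad\|a_k-a\|_p,\quad\|\nabla_{A_k}\phi_k-\nabla_A\phi\|_p,\quad\|\phi_k-\phi\|_{n-1/k}$$
are all at most $1/k$. By (5.3) we may also arrange that $a_k$ is bounded in $L^{1,p}$ and that $|F_{A_k}-F_A|^p\,dvol-\mu_k\rightharpoonup0$. This gives (i), (ii) and (iii). The energy is bounded by (ii), because $p\ge2$ and $n>4$. ∎

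**Corollary 5.3.** *Let $n\ge5$. Condition $(PS)_2$, restricted to sequences with $SW\to E$, holds if and only if $E\le\inf_{\mathcal C^2}SW$.*

*Proof.* Let $\varepsilon_2(A_k,\phi_k)\to0$ and $SW(A_k,\phi_k)\to E$. Then $\|F_{A_k}\|_2$ is bounded. By (a) and (b), along a subsequence,
$$\tfrac12\|F_{A_k}-F_A\|_2^2\to E-SW(A,\phi).$$
If $E\le\inf SW$, this limit is zero and the subsequence converges in $\mathcal C^2$.

For the converse, note that the infimum is attained. Indeed, for a normalized minimizing sequence, $a_k$ is bounded in $L^{1,2}$ and $\phi_k$ in $L^4\cap L^{1,4/3}$. Both subconverge in $L^2$, the covariant derivatives converge weakly, and lower semicontinuity applies. The minimizer is a weak solution, and it is smooth by Lemma 3.2. If $E>\inf SW$, apply Theorem 5.1 to it with $\mu(X)=2(E-\inf SW)$. ∎

**Remark 5.4.** Taking measures of increasing mass shows that, for $n\ge5$, the condition $\varepsilon_2\to0$ does not bound the energy. Part (a) applies to such sequences too. We have not determined the best exponent that can replace $4/3$ for them.

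## 6. Two consequences

In the compact range the Main Theorem has a quantitative form. Let $\mathcal K$ be the set of smooth solutions with $d^*a=0$.

**Theorem 6.1.** *Let $n\le2p$. There are $\gamma\in(0,1]$ and $c$ such that every normalized $x=(A,\phi)\in\mathcal C^p$ satisfies*
$$\operatorname{dist}_{L^{1,p}}(x,\mathcal K)\le c\big(\varepsilon_p(x)^\gamma+\varepsilon_p(x)^{5/2}\big).$$

*Proof.* Consider
$$\mathcal E(a,\phi)=(d^*F_A+dd^*a+2J,\ \nabla_A^*\nabla_A\phi+V\phi).$$
Since $L^{1,p}\subset L^{2p}$ and $L^{2p/3}\subset L^{-1,p}$, this is a continuous polynomial map $L^{1,p}\to L^{-1,p}$.

Its zero set is $\mathcal K$. Indeed, at a zero, testing the second component with $i\zeta\phi$ for smooth real $\zeta$ gives $d^*J=0$. The first component then gives $\Delta d^*a=0$. So $d^*a=0$, and Lemma 3.2 applies.

Let $y\in\mathcal K$. The operator $L=D\mathcal E(y)$ is elliptic with smooth coefficients, hence Fredholm. Let $P$ and $Q$ be bounded projections onto its kernel and range. Then
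$$\Phi(x)=(P(x-y),Q\mathcal E(x))$$
is an analytic diffeomorphism near $y$. Put $\Gamma(z)=\Phi^{-1}(z,0)$. For $x$ near $y$ and $z=P(x-y)$, we have
$$\|x-\Gamma(z)\|_{1,p}\le C\|\mathcal E(x)\|_{-1,p},\qquad\text{hence}\qquad\|\mathcal E(\Gamma(z))\|_{-1,p}\le C\|\mathcal E(x)\|_{-1,p}.$$
The map $\mathcal E\circ\Gamma$ is analytic between the finite-dimensional spaces $\ker L$ and $\ker Q$. By Łojasiewicz's inequality [Ł], the distance of a small $z$ from its zero set is at most $C|\mathcal E(\Gamma(z))|^{\gamma_y}$, for some $\gamma_y\in(0,1]$. With Remark 2.3, we get for normalized $x$ near $y$
$$\operatorname{dist}(x,\mathcal K)\le C_y\,\varepsilon_p(x)^{\gamma_y}. \tag{6.1}$$

For $\varepsilon_p\ge1$ the theorem follows from Corollary 3.4. If it failed for $\varepsilon_p\le1$, there would be normalized $x_k$ with $\varepsilon_p(x_k)\le1$ and
$$\operatorname{dist}(x_k,\mathcal K)>k\,\varepsilon_p(x_k)^{1/k}.$$
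These distances are bounded by Corollary 3.4, so $\varepsilon_p(x_k)\to0$. By (c), a subsequence converges to some $y\in\mathcal K$. This contradicts (6.1). ∎

Finally, part (c) suffices for critical point theory even where $(PS)_2$ fails. By a *deformation* we mean a continuous homotopy of $\mathcal C^p$ that starts at the identity and commutes with gauge transformations.

**Theorem 6.2.** *Let $n\ge2$ and $p>n$. Let $\mathcal F$ be a nonempty family of nonempty compact subsets of $\mathcal C^p$ that is invariant under deformations. Then*
$$E=\inf_{S\in\mathcal F}\max_SSW$$
*is the energy of a smooth solution.*

*Proof.* The operator $\Lambda=\nabla_A^*\nabla_A+1+\frac14|\phi|^2:L^{1,p}\to L^{-1,p}$ is an injective compact perturbation of $\nabla^*\nabla+1$, hence invertible. So
$$\dot a=-(1+\Delta)^{-1}(d^*F_A+2J),\qquad\dot\phi=-\Lambda^{-1}(\nabla_A^*\nabla_A\phi+V\phi)$$
defines a smooth gauge equivariant vector field on $\mathcal C^p$.

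The second equation reads $\dot\phi=w-\phi$, where $\Lambda w=(1-\frac s4)\phi$. With $R_1=1+\max|s|$, we have $|\Lambda w|\le R_1(1+\frac14|\phi|^2)$. Testing with $(|w|-R_1)_+w/|w|$ gives $|w|\le R_1$. Hence
$$\|\phi(t)\|_\infty\le\max\{\|\phi(0)\|_\infty,R_1\}.$$
Let $C$ denote constants that also depend on this bound. Proposition 3.3 gives $\|w\|_{1,p}\le C(1+\|a\|_{1,p})$, and clearly $\|J\|_p\le C(\|a\|_p+\|\phi\|_{1,p})$. So the vector field grows at most linearly along each orbit, and the flow exists for all $t\ge0$. By (1.1) and the Cauchy-Schwarz inequality,
$$\frac d{dt}SW=-\int\langle(1+\Delta)\dot a,\dot a\rangle-2\int\langle\Lambda\dot\phi,\dot\phi\rangle\le-C^{-1}\varepsilon_2^2 . \tag{6.2}$$

By (c), the energies of smooth solutions form a closed set. If $E$ is not among them, then some interval $I=[E-\delta,E+\delta]$ contains none of them. Choose $S\in\mathcal F$ with $\max_SSW\le E+\delta$.

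Along all orbits starting in $S$, the section $\phi$ is uniformly bounded. Part (c) of the Main Theorem, applied with exponent $2$, therefore bounds $\varepsilon_2$ away from zero on these orbits as long as $SW\in I$. By (6.2), the flow moves $S$ into $\{SW\le E-\delta\}$ in finite time. This contradicts the definition of $E$. ∎
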